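\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Id}{Id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\idk}{\mathfrak{k}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\un}{\mathfrak{u}}
\newcommand{\syp}{\mathfrak{sp}}
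\newcommand{\sk}{\mathfrak{sk}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{On the dimension of the Lie algebra of a normed space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B04; Secondary 47A12, 22E60, 52A21}
\keywords{Normed space; numerical range; skew-hermitian operator; isometry group; Hilbert component}

\begin{abstract}
We determine all the possible dimensions of the Lie algebra of skew-hermitian operators of an $n$-dimensional normed space. For real spaces, they are exactly the numbers $\binom{n_1}{2}+\dots+\binom{n_k}{2}$ with $n_1+\dots+n_k=n$. This solves a problem from the survey on the numerical index by Kadets, Mart\'{\i}n and Pay\'a. We also give the complete list for complex spaces, where sums of squares are not enough. The main step shows that a real $n$-dimensional space without Hilbert components has a Lie algebra of dimension at most $n^2/8$, and that the constant $1/8$ is optimal.
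\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a real or complex \textbf{finite-dimensional} normed space, let $\mathcal{L}(X)$ be its algebra of operators, and put
$$
\Pi(X):=\bigl\{(x,x^*)\in X\times X^*\,:\,\|x\|=\|x^*\|=x^*(x)=1\bigr\}.
$$
The \emph{Lie algebra} of $X$ is the real vector space
$$
\Z(X):=\bigl\{S\in\mathcal{L}(X)\,:\,\re x^*(Sx)=0\ \text{ for all }(x,x^*)\in\Pi(X)\bigr\},
$$
and its elements are called \emph{skew-hermitian}. It is the Lie algebra of the group of linear isometries of $X$. In the real case it is the kernel of the numerical radius, so it is non-trivial exactly when $X$ has numerical index zero. The quotient $\mathcal{L}(X)/\Z(X)$ is the space on which Kim, Lee, Mart\'{\i}n and Mer\'{\i} \cite{KLMM} defined the second numerical index. In the complex case, $i\Z(X)$ is the space of hermitian operators. General references are \cite{BD,Ros85}.

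How large can $\Z(X)$ be? For a real space of dimension $n$, one has $\dim\Z(X)\leq\binom n2$, and Rosenthal \cite{Ros85} proved that only Hilbert spaces satisfy $\dim\Z(X)>\binom{n-1}{2}$. The structure of the spaces with $\Z(X)\neq\{0\}$ was described in \cite{MMR}. The survey \cite{KMP} asks for the set of values of $\dim\Z(X)$ when $\dim X=n$. Rosenthal's theorem and easy examples give the answer for $n\leq4$, but for $n=5$ they already leave the value $5$ undecided.

We solve this problem in every dimension. For real spaces the set of values is
$$
\Ps(n):=\Bigl\{\sum_{i=1}^k\binom{n_i}{2}\,:\,n_1+\dots+n_k=n\Bigr\}.
$$
For complex spaces it is
$$
\Cs(n):=\Bigl\{\sum_{i=1}^k n_i^2+\sum_{j=1}^l\binom{m_j}{2}+t\,:\,\sum_{i=1}^kn_i+\sum_{j=1}^lm_j=n,\ \ \min\{1,l\}\leq t\leq l\Bigr\}.
$$
Here the $n_i$ and $m_j$ are positive integers, $t$ is an integer, and empty sums are allowed, so $\Ps(0)=\{0\}$.

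The closest earlier results concern spaces with a one-unconditional basis. Such a space is an absolute sum of Hilbert spaces on which the skew-hermitian operators act diagonally. This is due to Rosenthal \cite{Ros86} in the real case, and to Schneider and Turner \cite{ST} and Kalton and Wood \cite{KW} in the complex case. So $\dim\Z(X)$ then belongs to $\Ps(n)$ or is a sum of squares, respectively. Gaps near the maximal dimension are also a classical theme in the theory of compact transformation groups \cite{Mann}. The set $\Ps(n)$ itself was studied by Savitt and Stanley \cite{SS}, and sums of squares play a similar role for Reinhardt domains \cite{GIK}.

Our starting point is the method of \cite[\S9]{KLMM}. It rests on two facts: the numerical range only sees an operator modulo the Lie algebra, and Hilbert components split off that algebra. With a one-unconditional basis, nothing is left once the components have been removed. In general there is a remainder, which can be the Lie algebra of any compact group. We show that it is always so small that its dimension can be imitated by a sum of Hilbert spaces (together with some spin-type blocks in the complex case).

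The paper is organized as follows. Section~\ref{sec:known} collects the known results that we use. In section~\ref{sec:examples} we realize every element of $\Ps(n)$ and $\Cs(n)$. Hilbert components are split off in section~\ref{sec:split}. Section~\ref{sec:real} contains the main result for real spaces, the bound $n^2/8$, and a count of the missing values. Complex spaces are treated in section~\ref{sec:complex}, and section~\ref{sec:open} lists some open problems.

\vspace*{2ex}

Let us fix some notation. Dimensions of Lie algebras are always real dimensions. If $E$ is a real or complex inner product space, $(\cdot\mid\cdot)$ is its inner product and $\sk(E)$ is the algebra of its skew-adjoint operators, that is, $\so(E)$ or $\un(E)$. For a subspace $V$ of $E$, we view $\sk(V)$ inside $\sk(E)$ by extending operators by zero on $V^\perp$. A non-zero subalgebra $\h\subset\sk(E)$ is \emph{transitive} if
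$$
\h x=\{y\in E\,:\,\re(y\mid x)=0\}\qquad(x\in E\setminus\{0\}),
$$
which means that the group it generates is transitive on the unit sphere.

\section{Some known results about Lie algebras}\label{sec:known}

We begin with two facts about normed spaces.

\begin{proposition}[{\cite[\S3]{BD}, \cite{Ros85}}]\label{prop:exp}
An operator $S$ belongs to $\Z(X)$ if and only if $\exp(tS)$ is an isometry for every $t\in\R$. Consequently, $\Z(X)$ is a Lie subalgebra of $\sk(X)$ for any inner product on $X$ which is invariant under the (compact) group of linear isometries.
\end{proposition}

\begin{lemma}[{\cite[Lemma~5]{Paya}}]\label{lem:paya}
For normed spaces $Y$ and $W$, the algebra $\Z(Y\oplus_1W)$ consists of the operators $(y,w)\longmapsto(Sy,Rw)$ with $S\in\Z(Y)$ and $R\in\Z(W)$.
\end{lemma}

The complex case of the lemma follows from the real one by passing to the underlying real spaces.

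Next, we recall some standard facts about a Lie subalgebra $\h$ of $\sk(E)$, see \cite{BtD}. The algebra $\h$ is the direct sum of its centre and its simple ideals. Every ideal has a complementary ideal which commutes with it, so an ideal of an ideal of $\h$ is an ideal of $\h$. The space $E$ is an orthogonal sum of irreducible invariant subspaces.

If $E$ is irreducible, then the centre has dimension at most one, and $E$ is a multiple of a single irreducible representation of each simple ideal. An irreducible complex representation of a direct sum is a tensor product of irreducible representations of the summands.

In the real case, suppose that $E$ is the sum of $b$ copies of a non-trivial irreducible representation $U$ of a simple algebra $\s$. The commutant $\D$ of $U$ is $\R$, $\C$ or $\Hq$, and it is called the \emph{type} of $U$. Put $a=\dim_\D U$ and
$$
z_\R(a)=\binom a2,\qquad z_\C(a)=a^2,\qquad z_\Hq(a)=a(2a+1).
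$$
Then $\dim\s\leq z_\D(a)$, and the elements of $\sk(E)$ which commute with $\s$ form an algebra of dimension $z_\D(b)$.

\begin{proposition}[{\cite{MS,Borel}}]\label{prop:transitive}
Up to conjugation, the transitive subalgebras of $\so(m)$ are: $\so(m)$; $\su(k)$ and $\un(k)$ for $m=2k\geq4$; $\syp(k)$, $\syp(k)\oplus\un(1)$ and $\syp(k)\oplus\syp(1)$ for $m=4k$; $\mathfrak{g}_2$ for $m=7$; $\mathfrak{spin}(7)$ for $m=8$; and $\mathfrak{spin}(9)$ for $m=16$. In particular, for $m\geq5$, a proper transitive subalgebra of $\so(m)$ has dimension at most $3m^2/8$.
\end{proposition}

We will also need the smallest non-trivial irreducible complex representations of the compact simple Lie algebras. They are obtained from Weyl's dimension formula, see \cite{McKP,OV}. The third column of the following table lists their complex dimensions and types, and the last column is a lower bound for the dimension of all the others.
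$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|l|c}
\s&\dim\s&\text{small representations}&\text{others}\\ \hline
\su(2)&3&2_\Hq,\ 3_\R,\ 4_\Hq,\ 5_\R,\ 6_\Hq&7\\
\su(3)&8&3_\C,\ 6_\C,\ 8_\R&10\\
\su(4)=\so(6)&15&4_\C,\ 6_\R,\ 10_\C&15\\
\su(k),\ k\geq5&k^2-1&k_\C,\ \binom k2_\C&3k\\
\so(5)=\syp(2)&10&4_\Hq,\ 5_\R,\ 10_\R&14\\
\so(7)&21&7_\R,\ 8_\R&21\\
\so(8)&28&8_\R&28\\
\so(9)&36&9_\R,\ 16_\R&36\\
\so(10)&45&10_\R,\ 16_\C&45\\
\so(k),\ k\geq11&\binom k2&k_\R&2k\\
\syp(k),\ k\geq3&k(2k+1)&(2k)_\Hq&4k+2\\
\mathfrak{g}_2&14&7_\R&14\\
\mathfrak{f}_4,\ \mathfrak{e}_6,\ \mathfrak{e}_7,\ \mathfrak{e}_8&52,\,78,\,133,\,248&&26,\,27,\,56,\,248
\end{array}
$$
An entry $N_\R$ gives an irreducible real representation of dimension $N$. An entry $N_\C$ or $N_\Hq$ gives one of dimension $2N$. All non-trivial irreducible real representations arise in this way. We only use the table through the next lemma.

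\begin{lemma}\label{lem:table}
Let $\s$ be a compact simple Lie algebra.
\begin{enumerate}
\item[(a)] If $\s\subset\so(m)$ is irreducible of type $\D$ and is not transitive, then $\dim\s+z_\D(1)\leq m^2/8$.
\item[(b)] If $\s\subset\un(m)$ is irreducible and is not conjugate to $\su(m)$, $\syp(m/2)$ or $\so(m)$, then $\dim\s\leq m^2/3+1$.
\item[(c)] For $v\geq5$, every non-trivial real representation of $\so(v)$ has dimension at least $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). As $z_\D(1)\leq3$, we may assume that $m^2<8(\dim\s+3)$. By the table, this leaves:
\begin{itemize}
\item the standard representations of $\so(k)$, $\su(k)$ and $\syp(k)$, the spin representations of $\so(7)$, $\so(8)$ and $\so(9)$, and $\mathfrak{g}_2$ on $\R^7$, all of which are transitive;
\item $\su(2)$ on $\R^5$, $\su(3)$ on $\R^8$, and $\so(5)$ on $\R^{10}$.
\end{itemize}
The last three have real type, so $z_\D(1)=0$, and they satisfy $\dim\s\leq m^2/8$.

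(b) and (c) are read directly from the table. In (b), the three $8$-dimensional representations of $\so(8)$ all have image $\so(8)$, and the tightest remaining case is $\so(7)$ on $\C^8$.
\end{proof}

\section{First examples}\label{sec:examples}

For a Hilbert space $H$ one has $\Z(H)=\sk(H)$. Therefore, Lemma~\ref{lem:paya} gives the following well-known example.

\begin{example}\label{ex:sums}
{\slshape Let $X=\ell_2^{n_1}\oplus_1\dots\oplus_1\ell_2^{n_k}$. Then $\dim\Z(X)=\sum_i\binom{n_i}{2}$ in the real case, and $\dim\Z(X)=\sum_in_i^2$ in the complex case.}
\end{example}

For complex spaces we need one more family. When $l=1$, it has the same Lie algebra as a spin factor.

\begin{example}\label{ex:spin}
{\slshape Let $m=m_1+\dots+m_l$ with $l\geq1$. There is a complex space $X$ of dimension $m$ with}
$$
\dim\Z(X)=\sum_{j=1}^l\binom{m_j}{2}+1.
$$
\end{example}

\begin{proof}
The case $m=1$ is trivial. For $m=2$, we need the values $2$ and $1$. The first is given by $\ell_1^2$. For the second, consider the norm $\max\{|x_1|,|x_2|,|x_1+x_2|\}$. The extreme points of its dual ball form three disjoint circles, and a one-parameter group of isometries preserves each of them. So the adjoint of a skew-hermitian operator has three pairwise independent eigenvectors in $\C^2$, and it is therefore a scalar.

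Suppose now that $m\geq3$. Let $C$ be the diagonal matrix which equals $j\Id$ on the $j$-th summand of $\C^{m_1}\oplus\dots\oplus\C^{m_l}$, and let $\beta(x,y)=x^tCy$. Write $|\cdot|$ for the Euclidean norm. The real Hessian of $|x|^4$ is positive definite on the unit sphere. Hence, for small $\varepsilon>0$, the formula
$$
\|x\|^4=|x|^4+\varepsilon\,|\beta(x,x)|^2
$$
defines a complex norm. By Proposition~\ref{prop:exp}, $S\in\Z(X)$ if and only if
\begin{equation}\label{eq:spin}
|x|^2\re(Sx\mid x)+\varepsilon\re\Bigl(\overline{\beta(x,x)}\,\beta(Sx,x)\Bigr)=0\qquad(x\in\C^m).
\end{equation}

Fix such an $S$. The hermitian form $h$ with $h(x,x)=\re(Sx\mid x)$ satisfies $h(x,x)=0$ whenever $\beta(x,x)=0$. If $u,w\in\R^m$ are $\beta$-orthonormal, we may apply this to $u\pm iw$ and get
$$
h(u,u)+h(w,w)=0\qquad\text{and}\qquad\im h(u,w)=0.
$$
Every $\beta$-unit vector $u\in\R^m$ belongs to a $\beta$-orthonormal triple, so $h(u,u)=0$. It follows that $h=0$, that is, $S$ is skew-adjoint.

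Now \eqref{eq:spin} says that the holomorphic function $\beta(Sx,x)/\beta(x,x)$ takes purely imaginary values, so it is a constant $i\theta$. The operator $R=S-i\theta\Id$ satisfies $R^t=-\overline R$ and $R^tC+CR=0$. Thus $\overline RC=CR$ and $RC=C\overline R$, which give $C^2R=RC^2$. So $R$ commutes with $C$, and then $R=\overline R$. This shows that
$$
\Z(X)\subset\so(m_1)\oplus\dots\oplus\so(m_l)\oplus i\R\Id.
$$
The reverse inclusion is clear from \eqref{eq:spin}.
\end{proof}

\begin{corollary}\label{cor:realize}
Every element of $\Ps(n)$ (respectively, $\Cs(n)$) is the dimension of the Lie algebra of some real (respectively, complex) space of dimension $n$.
\end{corollary}

\begin{proof}
The real case is Example~\ref{ex:sums}. In the complex case, distribute $m_1,\dots,m_l$ into $t$ non-empty groups and apply Example~\ref{ex:spin} to each group. Then take the $\ell_1$-sum of the resulting spaces and of $\ell_2^{n_1},\dots,\ell_2^{n_k}$, and use Lemma~\ref{lem:paya}.
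\end{proof}

\section{Hilbert components}\label{sec:split}

From now on, $X$ carries an inner product as in Proposition~\ref{prop:exp}, and orthogonality refers to it.

The \emph{support} of an ideal $\ida$ of $\h\subset\sk(E)$ is the subspace $V=\operatorname{span}\{Sx:S\in\ida,\ x\in E\}$. It is invariant under $\h$, because $TSx=[T,S]x+STx$. Also, $\ida$ vanishes on $V^\perp$. We say that $\ida$ is \emph{round} if it is transitive as a subalgebra of $\sk(V)$.

The following result is a finite-dimensional form of the decompositions in \cite{KW,Ros86} and \cite[\S9]{KLMM}. We state it in terms of round ideals, as this is what we need later on.

\begin{proposition}\label{prop:split}
There is an orthogonal decomposition $X=V_1\oplus\dots\oplus V_k\oplus Y$, with $k\geq0$ and $\sk(V_i)\neq\{0\}$ for every $i$, such that
\begin{equation}\label{eq:split}
\Z(X)=\sk(V_1)\oplus\dots\oplus\sk(V_k)\oplus\h,
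\end{equation}
where $\h$ is a subalgebra of $\sk(Y)$ with no round ideal.
\end{proposition}

We call $V_1,\dots,V_k$ the \emph{Hilbert components} of $X$. The proof uses the following observation, which is what distinguishes $\Z(X)$ from an arbitrary compact Lie algebra of operators.

\begin{lemma}\label{lem:local}
Let $S\in\mathcal{L}(X)$. If $Sx\in\Z(X)x$ for every $x\in X$, then $S\in\Z(X)$.
\end{lemma}

\begin{proof}
Given $(x,x^*)\in\Pi(X)$, choose $R\in\Z(X)$ with $Sx=Rx$. Then $\re x^*(Sx)=\re x^*(Rx)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Decompositions satisfying \eqref{eq:split} exist, as we may take $k=0$. Choose one for which $\dim Y$ is minimal, and suppose that $\h$ has a round ideal $\ida$. Let $V\subset Y$ be its support, and let $P$ be the orthogonal projection onto $V$.

If $S\in\sk(V)$ and $x\in X$, then $Sx=SPx$ belongs to $V$ and $\re(SPx\mid Px)=0$. Since $\ida$ is round, we get $Sx\in\ida Px=\ida x$. So Lemma~\ref{lem:local} shows that $\sk(V)\subset\Z(X)$, and therefore $\sk(V)\subset\h$. As $V$ is invariant under $\h$, we obtain
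$$
\h=\sk(V)\oplus\{T\in\h\,:\,T|_V=0\}.
$$
This contradicts the minimality of $\dim Y$.
\end{proof}

\section{Real spaces}\label{sec:real}

Here is the main result of the paper.

\begin{theorem}\label{thm:real}
For every $n\geq1$,
$$
\bigl\{\dim\Z(X)\,:\,X\text{ real normed space},\ \dim X=n\bigr\}=\Ps(n).
$$
\end{theorem}

For instance, the first cases which are not covered by Rosenthal's theorem are
\begin{align*}
\Ps(5)&=\{0,\dots,4,\,6,\,10\},&\Ps(6)&=\{0,\dots,4,\,6,\,7,\,10,\,15\},\\
\Ps(7)&=\{0,\dots,7,\,9,\,10,\,11,\,15,\,21\},&\Ps(8)&=\{0,\dots,13,\,15,\,16,\,21,\,28\}.
\end{align*}
The theorem will follow from the next estimate and an arithmetical lemma.

\begin{proposition}\label{prop:eighth}
If a subalgebra $\h$ of $\so(m)$ has no round ideal, then $\dim\h\leq m^2/8$.
\end{proposition}

We deal first with the irreducible case.

\begin{lemma}\label{lem:irreducible}
If $\h\subset\so(m)$ is irreducible and $\dim\h>m^2/8$, then $\h$ is transitive.
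\end{lemma}

\begin{proof}
If $\h$ is abelian, then $m=2$ and $\h=\so(2)$. Otherwise, let $\s$ be a simple ideal of $\h$. Then $\R^m$ is the sum of $b$ copies of an irreducible representation $U$ of $\s$, of some type $\D$. With $a=\dim_\D U$, we have
$$
\dim\h\leq\dim\s+z_\D(b)\leq z_\D(a)+z_\D(b).
$$
If $b=1$, Lemma~\ref{lem:table}.a shows that $\s$ is transitive, and hence so is $\h$. We may therefore assume that $b\geq2$ for every simple ideal, and we will derive the contradiction $\dim\h\leq m^2/8$.

If $\D=\R$, then $a\geq3$ and $m=ab$. For $b=2$ we get $\dim\h\leq\binom a2+1\leq a^2/2=m^2/8$. For $b\geq3$ we get $\dim\h\leq(a^2+b^2)/2\leq m^2/9$.

If $\D=\C$, then $a\geq2$ and $m=2ab$, so $\dim\h\leq a^2+b^2\leq a^2b^2/2=m^2/8$.

If $\D=\Hq$ and $a\geq2$, then $m=4ab$ and $\dim\h\leq\frac52(a^2+b^2)\leq\frac54a^2b^2\leq m^2/8$.

The only remaining possibility is that every simple ideal is $\syp(1)$ with $U=\Hq$. Then $m=4b\geq8$. If there are $k$ simple ideals, then $\dim\h\leq3k+1$. The complexification of $\R^m$ contains the representation $(\C^2)^{\otimes k}$ of their sum, so $2^k\leq m$. For $m\geq12$ this gives $\dim\h\leq3\log_2m+1\leq m^2/8$. For $m=8$ we must have $k\leq2$, because $(\C^2)^{\otimes3}$ is of quaternionic type and so it is not the complexification of a real representation. Hence $\dim\h\leq7$, and the proof is complete.
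\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eighth}]
We use induction on $m$, the case $m\leq1$ being trivial. If $\h$ is irreducible, the result follows from Lemma~\ref{lem:irreducible}, since a transitive algebra is a round ideal of itself.

Otherwise, let $V$ be a non-zero invariant subspace of minimal dimension $v$. Then $V$ is irreducible and $v\leq m/2$. The ideal $\idk=\{T\in\h:T|_V=0\}$ is a subalgebra of $\so(V^\perp)$ with no round ideal, so $\dim\idk\leq(m-v)^2/8$. Thus we are done if
\begin{equation}\label{eq:budget}
\dim\h|_V\leq\frac{m^2-(m-v)^2}{8}=\frac{v(2m-v)}{8}.
\end{equation}

Suppose that \eqref{eq:budget} fails. Its right-hand side is at least $3v^2/8$, and it is at least $5v^2/8$ when $m\geq3v$. Since $\dim\h|_V\leq\binom v2$, we deduce that $v\geq5$ and $m<3v$. Lemma~\ref{lem:irreducible} and Proposition~\ref{prop:transitive} now give $\h|_V=\so(V)$. Therefore $\h=\s\oplus\idk$, where $\s$ is a simple ideal isomorphic to $\so(v)$.

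As $\dim V^\perp<2v$, the minimality of $v$ shows that $V^\perp$ is irreducible for $\h$. Hence it is a multiple of one irreducible representation of $\s$. This representation is non-trivial, since otherwise $\s$ would be round. By Lemma~\ref{lem:table}.c, its multiplicity is one, and so $\dim\idk\leq3$.

If $m=2v$, then $\s|_{V^\perp}$ is the whole of $\so(V^\perp)$. So $\idk=\{0\}$ and $\dim\h=\binom v2\leq m^2/8$. If $m\geq2v+1$, then
$$
\dim\h\leq\binom v2+3\leq\frac{(2v+1)^2}{8}\leq\frac{m^2}{8}.\qedhere
$$
\end{proof}

The arithmetical lemma comes from the greedy algorithm, which is also the tool used for such sums in \cite{SS}.

\begin{lemma}\label{lem:arith-real}
Every integer $d$ with $0\leq d\leq m^2/8$ belongs to $\Ps(m)$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. For $d=1,2,3,4,5$, the hypothesis gives $m\geq3,4,5,6,7$, respectively. In these cases we use the partitions $(2)$, $(2,2)$, $(3)$, $(3,2)$, $(3,2,2)$, completed with ones.

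For $d\geq6$, write $d=\binom k2+r$ with $k\geq4$ and $0\leq r\leq k-1$. Put $j=m-k$, which is non-negative because $m^2\geq4k(k-1)$. By induction, it is enough to show that $r\leq j^2/8$. If this fails, then
$$
\binom k2+\frac{j^2}{8}<\frac{(k+j)^2}{8}\qquad\text{and}\qquad j^2<8(k-1).
$$
The first inequality says that $2j>3k-4$. For $k=4$ it gives $j^2\geq25$, and for $k\geq5$ it gives $j^2\geq\frac94(k-1)^2\geq9(k-1)$. Both contradict the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
One inclusion is Corollary~\ref{cor:realize}. For the other one, decompose $X$ as in Proposition~\ref{prop:split}, and put $m=\dim Y$. By Proposition~\ref{prop:eighth} and Lemma~\ref{lem:arith-real}, $\dim\h\in\Ps(m)$. Hence
$$
\dim\Z(X)=\sum_{i=1}^k\binom{\dim V_i}{2}+\dim\h\in\Ps(n).\qedhere
$$
\end{proof}

Propositions \ref{prop:split} and \ref{prop:eighth} also have a structural consequence.

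\begin{corollary}\label{cor:component}
Every real space $X$ of dimension $n$ with $\dim\Z(X)>n^2/8$ has a Hilbert component. In particular, it admits a skew-hermitian operator of rank two.
\end{corollary}

\begin{example}\label{ex:sharp}
{\slshape The bound $n^2/8$ for spaces without Hilbert components is attained for $n=8$, and it is asymptotically sharp.}
\end{example}

\begin{proof}
Hilbert components are invariant under $\Z(X)$. So a non-Hilbert space on which $\Z(X)$ acts irreducibly has none. This applies to the traceless hermitian $3\times3$ matrices with the operator norm, where $n=8$ and $\Z(X)$ contains a copy of $\su(3)$. It also applies to the real $k\times2$ matrices with the operator norm, for $k\geq3$. Here $n=2k$ and $\Z(X)$ contains $\so(k)\oplus\so(2)$, which has dimension $n^2/8-n/4+1$.
\end{proof}

We finish the section by describing where the gaps are. Part (b) with $j=1$ is Rosenthal's gap.

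\begin{corollary}\label{cor:gaps}
Consider the values of $\dim\Z(X)$ for real spaces of dimension $n$.
\begin{enumerate}
\item[(a)] Every integer $d$ with $0\leq d\leq\binom n2-(2n)^{3/2}$ is a value.
\item[(b)] For $1\leq j\leq n/2$, there is no value strictly between $\binom{n-j}{2}+\binom j2$ and $\binom{n-j+1}{2}$.
\end{enumerate}
Therefore, the number of integers in $\bigl[0,\binom n2\bigr]$ which are not values is of exact order $n^{3/2}$.
\end{corollary}

\begin{proof}
(a). Write $d=\binom k2+r$ with $0\leq r<k\leq n$. Then $(2n)^{3/2}\leq\binom n2-\binom k2\leq n(n-k)$. So $r\leq n\leq(n-k)^2/8$, and Lemma~\ref{lem:arith-real} gives $r\in\Ps(n-k)$.

(b). If some $n_i$ exceeds $n-j$, then $\sum_i\binom{n_i}{2}\geq\binom{n-j+1}{2}$. Otherwise, convexity gives $\sum_i\binom{n_i}{2}\leq\binom{n-j}{2}+\binom j2$.

Finally, the gaps in (b) are pairwise disjoint, and each of those with $j\leq\sqrt n$ contains at least $n/2-O(\sqrt n)$ integers.
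\end{proof}

\section{Complex spaces}\label{sec:complex}

\begin{theorem}\label{thm:complex}
For every $n\geq1$, the possible real dimensions of the space of hermitian operators on a complex normed space of dimension $n$ are exactly the elements of $\Cs(n)$.
\end{theorem}

For instance,
\begin{align*}
\Cs(2)&=\{1,2,4\},&\Cs(3)&=\{1,\dots,5,\,9\},\\
\Cs(4)&=\{1,\dots,8,\,10,\,16\},&\Cs(5)&=\{1,\dots,11,\,13,\,17,\,25\}.
\end{align*}

The new feature is that $\so(k)$ acting on $\C^k$ is large but not round, so these ideals have to be removed separately. Say that a simple ideal of $\h\subset\un(m)$ is \emph{standard} if, in some orthonormal basis of its support $W$, it is $\su(k)$, $\syp(k/2)$ or $\so(k)$, where $k=\dim_\C W$. The first two kinds are round. We need two lemmas.

\begin{lemma}\label{lem:third}
If a subalgebra $\h$ of $\un(m)$ has no standard ideal, then $\dim\h\leq m^2/3+2$. If moreover $m\leq2$, then $\dim\h\leq m$.
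\end{lemma}

\begin{proof}
For $m\leq2$, the only possible simple ideal is $\su(2)$, which is standard. So $\h$ is abelian and $\dim\h\leq m$. We continue by induction on $m$.

Suppose that there is an invariant subspace $V$ of dimension $v$ with $1\leq v\leq m/2$. The ideal $\{T\in\h:T|_V=0\}$ of $\h$ has no standard ideal, so
$$
\dim\h\leq v^2+\frac{(m-v)^2}{3}+2\leq\frac{m^2}{3}+2.
$$

Suppose now that $\h$ is irreducible and $m\geq3$. Its centre consists of scalars, and it has at least one simple ideal. If there is exactly one, we apply Lemma~\ref{lem:table}.b. Otherwise, $\C^m=\C^a\otimes\C^b$ with $a,b\geq2$, and $\dim\h\leq a^2+b^2-1$. Since $(a^2-4)(b^2-4)\geq0$ and $m\geq4$, this is at most $m^2/4+3\leq m^2/3+2$.
\end{proof}

Let $\Cs^*(m)$ be the set of those elements of $\Cs(m)$ which admit a representation with $l\geq1$. By adding one more $m_j=1$, or one more $n_i=k$, we see that
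$$
\Cs^*(m)\subset\Cs^*(m+1)\qquad\text{and}\qquad k^2+\Cs^*(m)\subset\Cs^*(m+k).
$$

\begin{lemma}\label{lem:arith-complex}
The set $\Cs^*(m)$ contains $1,\dots,m$. For $m\geq3$, it contains every integer $d$ with $1\leq d\leq m^2/3+2$.
\end{lemma}

\begin{proof}
For the first assertion, take $l=m$ and $m_j=1$ for every $j$. For $m=3$, it remains to observe that $4=\binom32+1$ and $5=2^2+1$. For $m=4$, we also need $6=2^2+2$ and $7=\binom42+1$.

We continue by induction on $m$. Let $m\geq5$ and $d\geq2$, write $d=k^2+r$ with $k\geq1$ and $1\leq r\leq2k+1$, and put $j=m-k$. If $j\leq2$, then $(m-2)^2+1\leq d\leq m^2/3+2$. This forces $m=5$ and $d=10=3^2+1\in\Cs^*(4)$.

If $j\geq3$, it is enough to show that $r\leq j^2/3+2$. If this fails, then $k^2+j^2/3<(k+j)^2/3$, that is, $k<j$. But then
$$
2k+1\geq r>\frac{(k+1)^2}{3}+2,
$$
which says that $(k-2)^2<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
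By Corollary~\ref{cor:realize}, we only have to show that $\dim\Z(X)\in\Cs(n)$. Decompose $X$ as in Proposition~\ref{prop:split}. The components $V_i$ contribute $\sum_i(\dim V_i)^2$. Since $i\Id\in\Z(X)$, the algebra $\h$ contains $i\Id_Y$.

As $\h$ has no round ideal, its standard ideals are of the form $\so(m_1),\dots,\so(m_l)$, with supports $W_1,\dots,W_l$ and $l\geq0$. By Schur's lemma, every element of $\h$ which commutes with the $j$-th ideal acts on $W_j$ as an imaginary scalar. In particular, all the other simple ideals vanish on $W_j$, and so the supports are pairwise orthogonal. Write
$$
Y=W_1\oplus\dots\oplus W_l\oplus Y_0,\qquad\h=\so(m_1)\oplus\dots\oplus\so(m_l)\oplus\h',
$$
where the first sum is orthogonal and $\h'$ is the sum of the centre and the remaining simple ideals. The elements of $\h'$ which vanish on $Y_0$ are determined by $l$ imaginary scalars, so they form a space of dimension $t_0\leq l$. Thus,
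$$
\dim\Z(X)=\sum_{i=1}^k(\dim V_i)^2+\sum_{j=1}^l\binom{m_j}{2}+t_0+\dim\h'|_{Y_0}.
$$

If $Y_0=\{0\}$, then $t_0\geq\min\{1,l\}$ because $i\Id_Y\in\h'$, and we are done.

Otherwise, $\h'|_{Y_0}$ is non-zero for the same reason. Its simple ideals are restrictions of simple ideals of $\h'$. These vanish on every $W_j$, so none of the restrictions is standard. Lemmas \ref{lem:third} and \ref{lem:arith-complex} give $\dim\h'|_{Y_0}\in\Cs^*(\dim Y_0)$. Choose a representation of this number with parameters $l'$ and $t'$ satisfying $1\leq t'\leq l'$, and insert it in the formula above. Since $1\leq t_0+t'\leq l+l'$, we obtain $\dim\Z(X)\in\Cs(n)$.
\end{proof}

\section{Some open problems}\label{sec:open}

Theorem~\ref{thm:real} only needs an upper bound for the part of the Lie algebra which does not come from Hilbert components. We have not determined the exact values that this part can take.

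\begin{problem}
Which are the possible values of $\dim\Z(X)$ for real spaces of dimension $n$ without Hilbert components?
\end{problem}

By Corollary~\ref{cor:component} and Example~\ref{ex:sharp}, for even $n\geq6$ the largest of them lies between $n^2/8-n/4+1$ and $n^2/8$.

Finally, Theorem~\ref{thm:real} gives all the possible dimensions of $\mathcal{L}(X)/\Z(X)$, but it says nothing about how the numerical radius and the quotient norm compare on that space.

\begin{problem}
Given $d\in\Ps(n)$, what is the supremum of the second numerical indices of the real $n$-dimensional spaces with $\dim\Z(X)=d$?
\end{problem}

\end{document}
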